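\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Theorem-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Normal subgroups and common cocompact envelopes]{An elementary proof of rigidity of nilpotent normal subgroups for groups with a common totally disconnected envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ and $\Lambda$ be finitely generated cocompact lattices in the same totally disconnected locally compact group. Le Boudec proved that every finitely generated nilpotent normal subgroup of $\Gamma$ is virtually isomorphic to a normal subgroup of a finite index subgroup of $\Lambda$. We give a short, self-contained proof based on counting cosets. It needs neither the theory of flat groups, nor Gromov's polynomial growth theorem, nor the structure of the topological FC-center. It applies to all polycyclic normal subgroups.
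\end{abstract}

\maketitle

\section*{Introduction}

A cocompact envelope of a group $\Gamma$ is a locally compact group in which $\Gamma$ embeds discretely and cocompactly. Finitely generated groups with a common cocompact envelope are quasi-isometric, and one would like to know how much algebraic structure they share. For totally disconnected envelopes, Le Boudec showed that they share, up to finite index, their finitely generated nilpotent normal subgroups \cite[Theorem 1]{LB}. The purpose of this note is to give a simpler proof of that theorem. Finitely generated nilpotent groups are polycyclic, and our argument uses nothing more.

\begin{Theorem-intro} \label{thm-main}
Let $\Gamma$ and $\Lambda$ be discrete cocompact subgroups of a totally disconnected locally compact group $G$, with $\Gamma$ finitely generated. Let $A$ be a polycyclic normal subgroup of $\Gamma$. Then some finite index subgroup $\Lambda'$ of $\Lambda$ has a normal subgroup $B$ isomorphic to a finite index subgroup of $A$.
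\end{Theorem-intro}

As in \cite{LB}, most of the work goes into finding a compact open subgroup normalized by $A$. A subgroup $\Gamma \leq G$, closed or not, is \emph{cobounded} if $G = \Gamma K$ for some compact set $K$.

\begin{Theorem-intro} \label{thm-normalize}
In a totally disconnected locally compact group, every polycyclic normal subgroup of a cobounded subgroup normalizes a compact open subgroup.
\end{Theorem-intro}

\subsection*{Earlier work}

The nilpotent case of Theorem \ref{thm-normalize} is \cite[Theorem 2.8]{LB}, and certain polycyclic subgroups are handled by iterating it in the proof of \cite[Theorem 3.14]{LB}. For central $A$, Theorem \ref{thm-main} follows from earlier work of Duchesne, Tucker-Drob and Wesolek \cite{DTW}.

The only previous proof of the nilpotent case that we know of is the one in \cite{LB}. It is an induction on the Hirsch number through quotients of finite index subgroups of $G$, and it draws on:
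\begin{itemize}
\item the theorems of Shalom--Willis on common tidy subgroups for nilpotent and polycyclic groups \cite{SW}, and Willis' theorem on commutators in flat groups \cite{W04};
\item Losert's extension of Gromov's polynomial growth theorem \cite{Los};
\item results of Wang, Wu--Yu, Trofimov and M\"oller on compact normal subgroups and the topological FC-center (see \cite[\S 1.4 and \S 2.2]{LB});
\item the linearity of $\Aut(A)$ over $\Z$.
\end{itemize}
None of these is used here. Beyond the textbook facts listed in \S \ref{subsec-standard}, we need two classical results: the integrality of the scale of a single element \cite{W94,Mol}, and the theorem of Schlichting and Bergman--Lenstra \cite{Sch,BL}. Both have short proofs, which we include.

\subsection*{Convention} We abbreviate ``totally disconnected locally compact'' to \textit{tdlc}.

\subsection*{Outline and organisation}

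Section \ref{sec-prelim} contains the two classical results, and Section \ref{sec-proofs} the proofs of the theorems. The indices $[U : U \cap gUg^{-1}]$, for a compact open subgroup $U$, define a length function $\ell$ on $G$. Theorem \ref{thm-normalize} amounts to saying that $\ell$ is bounded on $A$. Take a maximal $\Gamma$-invariant subgroup $N \leq A$ on which $\ell$ is bounded. If $N \neq A$, the stable length is a discrete $\Gamma$-invariant norm on a non-trivial abelian subgroup of $A/N$. The elements of this subgroup therefore have finite conjugacy classes in $\Gamma/N$. But a direct argument with commutators shows that such elements have stable length zero (Proposition \ref{prop-FC}). Since this argument works modulo $N$, we never have to build normal subgroups or quotients of $G$.

The passage from Theorem \ref{thm-normalize} to Theorem \ref{thm-main} follows the plan of \cite[\S 2.3]{LB}, shortened so as to avoid abstract commensurators and uniqueness of roots.

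\section{Preliminaries} \label{sec-prelim}

\subsection{On cobounded subgroups and polycyclic groups} \label{subsec-standard}

Throughout, $G$ is a tdlc group. It has compact open subgroups by van Dantzig's theorem. If $\Gamma \leq G$ is cobounded and $O \leq G$ is open, then $\Gamma \cap O$ is cobounded in $O$. An open cobounded subgroup has finite index. A discrete cocompact subgroup is finitely generated if and only if $G$ is compactly generated \cite[Proposition 2.C.8]{CH}.

Polycyclic groups are solvable, and their subgroups and quotients are polycyclic. In particular all their subgroups are finitely generated, so ascending chains of subgroups stabilize. A group that is polycyclic modulo a finite normal subgroup is virtually torsion-free \cite[Chapter 1]{Seg}. Finally, a finite index subgroup of a finitely generated group contains a characteristic finite index subgroup of that group.

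\subsection{On the scale}

For a compact open subgroup $U$ and $g \in G$, put
\[ i_U(g) = [U : U \cap gUg^{-1}] = |UgU/U|. \]
The second expression shows that $i_U(gh) \leq i_U(g)\, i_U(h)$. If $V \leq U$ is open of index $c$, then $i_V(g) \leq c\, i_U(g)$ because $VgV \subseteq UgU$, and $i_U(g) \leq [U : V \cap gVg^{-1}] = c\, i_V(g)$. Hence changing $U$ changes the function $i_U$ by a bounded factor.

The next lemma belongs to Willis' theory \cite{W94}. The digraph in its proof comes from M\"oller's approach \cite{Mol}; see also \cite{BT}.

\begin{Lemma} \label{lem-scale}
Let $a \in G$. Choose a compact open subgroup $V$ minimizing $i_V(a)$, and put $d_n = i_V(a^n)$ for $n \geq 0$.
\begin{enumerate}
\item There is an integer $s(a) \geq 1$ such that $d_{n+1} = s(a)\, d_n$ for all large $n$.
\item There are compact subgroups $H_0 \leq H_1 \leq \cdots$ such that $H_{n+1} = a^{-1} H_n a$ and $|H_n V/V| = d_n$ for all $n \geq 0$.
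\end{enumerate}
\end{Lemma}

\begin{proof}
Put $o_j = a^j V \in G/V$ for $j \in \Z$. Consider the digraph on $G/V$ whose arcs are the pairs $(go_0, go_1)$, $g \in G$. Every vertex has $m = i_V(a)$ out-neighbours. Walks are directed, and may repeat vertices.

Let $V_n$ be the pointwise stabilizer of $o_0, \ldots, o_n$. Then $V_{n+1} = V_n \cap aV_na^{-1}$, so $|V_n o_{n+1}| = i_{V_n}(a) \geq m$ by minimality. Thus $V_n$ is transitive on the out-neighbours of $o_n$. By induction, $G$ is transitive on walks of length $n$ for every $n$. In particular, if $D_n(x)$ is the set of endpoints of walks of length $n$ from $x$, then $D_n(o_0) = Vo_n$, and $|D_n(x)| = d_n$ for all $x$.

(1) By transitivity, the number $p_n$ of walks of length $n$ from $x$ to $y \in D_n(x)$ does not depend on $x$ or $y$. Hence $d_n p_n = m^n$. Sorting the walks from $o_0$ to $o_{n+1}$ by their first step gives $p_{n+1} = r_n p_n$, where
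\[ r_n = |\{ y \in D_1(o_0) : o_{n+1} \in D_n(y) \}|. \]
A walk ending at $o_{n+1}$ can be continued to $o_{n+2}$, so $r_n \leq r_{n+1} \leq m$. Therefore $d_{n+1}/d_n = m/r_n$ is eventually equal to a constant rational number $q$. For large $n$, all the numbers $d_n q^k = d_{n+k}$, $k \geq 0$, are integers. So $q$ is an integer.

(2) Let $H_n$ be the pointwise stabilizer of $\{o_j : j \leq -n\}$. These groups are compact and increasing, $H_{n+1} = a^{-1}H_na$, and $H_n o_0 \subseteq D_n(o_{-n})$. Let $y \in D_n(o_{-n})$. For $k \geq n$, the elements that fix $o_{-k}, \ldots, o_{-n}$ and send $o_0$ to $y$ form a compact set, which is non-empty by transitivity on walks of length $k$. These sets decrease with $k$, so they have a common element. Hence $H_n o_0 = D_n(o_{-n})$, which has $d_n$ elements.
\end{proof}

By (1), for every compact open subgroup $U$ there is $c \geq 1$ such that
\begin{equation} \label{eq-growth}
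c^{-1} s(a)^n \leq i_U(a^n) \leq c\, s(a)^n \quad \text{for all } n \geq 0. \tag{$\star$}
\end{equation}
So $s(a)$ does not depend on $V$, and can be computed in any open subgroup containing $a$. It is Willis' scale, up to the choice of convention between $a$ and $a^{-1}$ \cite[Theorem 7.7]{Mol}, but we do not need this identification.

\subsection{On invariant compact open subgroups}

The following is a case of the theorem of Schlichting \cite{Sch} and Bergman--Lenstra \cite{BL}. The argument is that of \cite{BL}, in the form given to it by Wagner \cite{Wag}.

\begin{Lemma} \label{lem-Schlichting}
If $i_U$ is bounded on a subgroup $N \leq G$, then $N$ normalizes a compact open subgroup of $G$.
\end{Lemma}

\begin{proof}
Let $\mathcal{U}$ be the set of $N$-conjugates of $U$. There is $c$ such that $[W : W \cap W'] \leq c$ for all $W, W' \in \mathcal{U}$. For $I$ the intersection of a non-empty finite subfamily of $\mathcal{U}$, put $k(I) = \max_{W \in \mathcal{U}} |IW/W| \leq c$. Let $k$ be the least value of $k(I)$, and call $I$ \emph{strong} if $k(I) = k$. For $I$ strong, define
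\[ \widehat{I} = \{ g \in G : gIW = IW \text{ for all } W \in \mathcal{U} \text{ with } |IW/W| = k \}. \]
This subgroup contains $I$ and lies in some $IW$. So it is compact open, and its left Haar measure is at most $c^2$ times that of $U$.

If $I$ is strong and $J \leq I$ is another finite intersection, then $J$ is strong, and $|JW/W| = k$ forces $JW = IW$. Hence $\widehat{I} \leq \widehat{J}$. The groups $\widehat{I}$ thus form an upward directed family of bounded measure. A proper inclusion at least doubles the measure, so the family has a largest member. Since $N$ permutes the family by conjugation, it normalizes this member.
\end{proof}

\section{Polycyclic subgroups with cobounded normalizers} \label{sec-proofs}

\subsection{Finite conjugacy classes modulo a normal subgroup}

The following proposition is the key step. For $N$ trivial and $G$ $\sigma$-compact, it is contained in \cite[\S 3]{DTW}, where it is obtained from the theory of contraction groups.

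\begin{Proposition} \label{prop-FC}
Let $\Gamma \leq G$ be cobounded, and let $N$ be a polycyclic normal subgroup of $\Gamma$ that normalizes a compact open subgroup $U$ of $G$. If the image of $a \in \Gamma$ in $\Gamma/N$ has a finite conjugacy class, then $s(a) = 1$.
\end{Proposition}

\begin{proof}
Passing to an open subgroup, we may assume $G = \langle U, \Gamma \rangle$. Write $[x,a] = x^{-1}a^{-1}xa$. We first show that the commutators $[x,a]$, $x \in G$, lie in finitely many left cosets of the open subgroup $O = UN$.

The compact open sets $\gamma_1 U \gamma_2 U \cdots \gamma_r U$, with $r \geq 1$ and $\gamma_i \in \Gamma$, cover $G$. So a finite union $K$ of them satisfies $G = \Gamma K$. Since $N \gamma U = \gamma U N$ for $\gamma \in \Gamma$, we have $NK = KN$. By assumption, the $\Gamma$-conjugates of $a^{-1}$ lie in $FN$ for some finite set $F$. Hence for $x = \gamma k \in \Gamma K$,
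\[ [x,a] = k^{-1} (\gamma^{-1} a^{-1} \gamma) k a \in K^{-1} F N K a = (K^{-1} F K a) N. \]
The compact set $K^{-1}FKa$ meets finitely many left cosets of $O$, which proves the assertion.

Now take $V$, $d_n$ and $H_n$ from Lemma \ref{lem-scale}. Consider the group $P = \bigcup_n H_n$ and its subset $C = \{ [x,a] : x \in P \}$. By the above, $C \subseteq E (P \cap O)$ for some finite $E \subseteq C$. As $O/U$ is polycyclic, the images of the groups $H_n \cap O$ in $O/U$ stabilize, so $P \cap O \subseteq H_j U$ for some $j$. Thus $C$ lies in the compact set $E H_j U$, and so $C \subseteq E'V$ for some finite $E' \subseteq C$. For all large $n$ we have $E' \subseteq H_n$. The identity $a^{-1}xa = x[x,a]$ then gives
\[ H_{n+1} = a^{-1} H_n a \subseteq H_n C \subseteq H_n V. \]
So $d_{n+1} = d_n$ for all large $n$, that is, $s(a) = 1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-normalize}}

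Fix a compact open subgroup $U$, and put
\[ \ell(g) = \log i_U(g) + \log i_U(g^{-1}), \qquad \sigma(g) = \lim_{n \to \infty} \frac{\ell(g^n)}{n} = \log \big( s(g) s(g^{-1}) \big). \]
The function $\ell$ is non-negative, symmetric and subadditive. Hence $\sigma$ is invariant under conjugation, and $\sigma(g^k) = |k| \sigma(g)$ for $k \in \Z$. Call a subset of $G$ \emph{$\ell$-bounded} if $\ell$ is bounded on it. A finite product of $\ell$-bounded sets is $\ell$-bounded. By \eqref{eq-growth} and the integrality of $s$, for every $g \in G$,
\begin{equation} \label{eq-gap}
\text{either } \sigma(g) \geq \log 2, \quad \text{or } \sigma(g) = 0 \text{ and } \langle g \rangle \text{ is $\ell$-bounded.} \tag{$\dagger$}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-normalize}]
Let $\Gamma \leq G$ be cobounded, and let $A \lhd \Gamma$ be polycyclic. Choose $N$ maximal among the $\ell$-bounded subgroups of $A$ that are normal in $\Gamma$. By Lemma \ref{lem-Schlichting}, $N$ normalizes a compact open subgroup, so it suffices to show that $N = A$. Suppose not, and let $Z = M/N$ be the last non-trivial term of the derived series of $A/N$. It is a finitely generated abelian normal subgroup of $\Gamma/N$, which we write additively.

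For $g, h \in M$ we have $(gh)^n \in g^n h^n N$. As $N$ is $\ell$-bounded, $\sigma$ is subadditive on $M$ and vanishes on $N$. So it descends to a subadditive $\Gamma$-invariant function on $Z$. The set $\{ g \in M : \sigma(g) = 0 \}$ is a normal subgroup of $\Gamma$ containing $N$. Being finitely generated abelian modulo $N$, it has the form $\langle g_1 \rangle \cdots \langle g_r \rangle N$. It is therefore $\ell$-bounded by \eqref{eq-gap}, and equal to $N$ by maximality. Hence
\[ \sigma(z) \geq \log 2 \quad \text{for every non-zero } z \in Z. \]

Fix $a \in M \setminus N$ and an integer $k > 2\sigma(a)/\log 2$. Suppose that two $\Gamma$-conjugates $v, w \in Z$ of $aN$ satisfy $v - w = kz$ with $z \in Z$. Then $k \sigma(z) \leq \sigma(v) + \sigma(w) = 2\sigma(a)$, so $\sigma(z) < \log 2$ and $z = 0$. Thus the conjugacy class of $aN$ in $\Gamma/N$ injects into the finite group $Z/kZ$. Proposition \ref{prop-FC}, applied to $a$ and to $a^{-1}$, gives $\sigma(a) = 0$, a contradiction.
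\end{proof}

\begin{Remark}
The function $\ell$ is the displacement of $U$ for the Baumgartner--Willis metric on compact open subgroups \cite{BW}. For flat groups, the associated norm appears in \cite{BRW}. The idea of applying Lemma \ref{lem-Schlichting} to a finite product of cyclic groups is used in \cite{SW}.
\end{Remark}

\begin{Remark}
If $\Gamma$ itself is polycyclic, Theorem \ref{thm-normalize} gives a compact open subgroup whose normalizer has finite index in $G$. The intersection of its conjugates is compact, open and normal in $G$. This recovers \cite[Theorems 3.1 and 3.5]{LB}.
\end{Remark}

\subsection{The proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Replacing $A$ by a characteristic finite index subgroup, we may assume that $A$ is torsion-free. By Theorem \ref{thm-normalize}, it normalizes a compact open subgroup $U$. The group $A \cap U$ is finite, hence trivial. Let $O = U \rtimes A$, and let $\pi : O \to A$ be the projection. The subgroup $G' = \langle U, \Gamma \rangle$ is open and cobounded, so $\Lambda' = \Lambda \cap G'$ has finite index in $\Lambda$. Since $\Gamma$ is finitely generated, $G$ is compactly generated, and so $\Lambda'$ has a finite generating set $S$.

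We claim that for every $g \in G'$ there are a finite index subgroup $O_g \leq O$ and $\alpha_g \in \Aut(A)$ such that
\begin{equation} \label{eq-alpha}
gxg^{-1} \in O \quad \text{and} \quad \pi(gxg^{-1}) = \alpha_g(\pi(x)) \qquad \text{for all } x \in O_g. \tag{$\ddagger$}
\end{equation}
For $g \in U$, take $O_g = O$ and $\alpha_g = \mathrm{id}$. For $g \in \Gamma$, the group $A$ normalizes $g^{-1}Ug$; take $O_g = (U \cap g^{-1}Ug)A$, and let $\alpha_g$ be conjugation by $g$. If the claim holds for $g$ and $h$, it holds for $gh$ with $O_{gh} = O_h \cap h^{-1}O_gh$ and $\alpha_{gh} = \alpha_g \alpha_h$. Here $O_{gh}$ has finite index because it is the preimage of $O_g$ under a homomorphism $O_h \to O$. This proves the claim.

The group $L = \Lambda \cap O$ is contained in $\Lambda'$ and is discrete and cocompact in $O$. So $\pi|_L$ has finite kernel, and its image has finite index in $A$. Therefore $L$ has a torsion-free finite index subgroup $B_0$, on which $\pi$ is injective. Shrinking $B_0$, we may assume that $\pi(B_0)$ is a characteristic finite index subgroup of $A$. Each $\alpha_\lambda$, $\lambda \in S$, then corresponds under $\pi$ to an automorphism $\beta_\lambda$ of $B_0$.

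Conjugation by $\lambda \in S$ maps $B_0 \cap O_\lambda$ into $L$. Hence
\[ B_\lambda = \{ b \in B_0 \cap O_\lambda : \lambda b \lambda^{-1} \in B_0 \} \]
has finite index in $B_0$. By \eqref{eq-alpha} and the injectivity of $\pi$ on $B_0$, we have $\lambda b \lambda^{-1} = \beta_\lambda(b)$ for all $b \in B_\lambda$. Let $B$ be a characteristic finite index subgroup of $B_0$ contained in $\bigcap_{\lambda \in S} B_\lambda$. Then $\lambda B \lambda^{-1} = \beta_\lambda(B) = B$ for all $\lambda \in S$. So $B$ is normal in $\Lambda'$, and $\pi$ maps it isomorphically onto a finite index subgroup of $A$.
\end{proof}

\end{document}
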